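\documentclass[12pt,leqno]{article}

\title{Algebraic consequences of continuous choice principles:\\ a Tarski theorem for intuitionistic analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lthen}{\mathrel{\rightarrow}}
\newcommand{\liff}{\mathrel{\leftrightarrow}}
\newcommand{\converges}{{\downarrow}}
\newcommand{\half}{\tfrac12}
\newcommand{\el}{\ensuremath{\mathsf{EL}}}
\newcommand{\rca}{\ensuremath{\mathsf{RCA}}}
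\newcommand{\rcf}{\ensuremath{\mathsf{RCF}}}
\newcommand{\wkl}{\ensuremath{\mathsf{WKL}}}
\newcommand{\markov}{\ensuremath{\mathsf{M}}}
\newcommand{\gc}{\ensuremath{\mathsf{GC}}}
\newcommand{\lgc}{\ensuremath{\mathsf{GC}_L}}
\newcommand{\acc}{\ensuremath{\mathsf{ACC}}}
\newcommand{\T}{\ensuremath{\mathsf{T}}}
\newcommand{\To}{\ensuremath{\mathsf{T}_0}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\maketitle

\begin{abstract}
  \noindent
  Tarski's decision method for the ordered field of real numbers rests on the trichotomy law, which Brouwer's continuity theorem refutes.
  We show that Tarski's theorem nevertheless has a full counterpart in intuitionistic analysis.
  The system \(\el+\wkl+\markov+\lgc,\) which combines the weak K\"onig lemma and the Markov principle with van Oosten's Lifschitz continuity principle, proves or refutes every first-order sentence about the ordered field of reals.
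  It also reduces every formula, effectively, to an existential one.
  Hence the elementary theory of the reals under Lifschitz realizability with functions is decidable.
  Troelstra's continuity principle \gc\ has the opposite effect: it makes the natural numbers definable in the field.
\end{abstract}

\section*{Introduction}

In~\cite{Tarski51}, Tarski proved that the first-order theory of the ordered field of real numbers is decidable.
His method proceeds by case distinctions on the signs of polynomials.
These are not available in intuitionistic analysis, where trichotomy would produce a discontinuous function and so contradict Brouwer's continuity theorem.
Classically equivalent sentences then come apart, and the status of a sentence depends on how uniformly its witnesses can be chosen.

Hirst and Mummert~\cite{HirstMummert11} and Dorais~\cite{Dorais14} made this dependence into a tool of reverse mathematics.
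Dorais showed that when an existence statement of suitable shape is provable in \(\el+\gc,\) its sequential form is provable in \rca.
He obtained the same transfer from \(\el+\wkl+\lgc\) to \(\rca+\wkl.\)
Most of the statements on which he tests these systems belong to real algebra: dichotomy and trichotomy, inverses and Jordan forms of matrices, roots of polynomials.
They are handled one at a time, which leaves a general question.
\begin{quote}
  \textit{Is there a method that determines, for every first-order statement about the ordered field of reals, whether it follows from continuous choice?}
\end{quote}

Earlier work points to a negative answer.
Gabbay~\cite{Gabbay73} proved that intuitionistic axiomatic theories of real closed fields are undecidable.
Scott~\cite{Scott68} built a topological model of the intuitionistic continuum, and Scowcroft~\cite{Scowcroft84,Scowcroft88} reduced restricted classes of sentences to Tarski's method, both for that model and for constructive real algebra.
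For unrestricted sentences, Erd\'elyi-Szab\'o~\cite{Erdelyi98,Erdelyi00} interpreted arithmetic in the real field of Scott's model and of related models.

The two systems of~\cite{Dorais14} turn out to give opposite answers.
Our first result (Theorem~\ref{T:Nat}) is in the spirit of Erd\'elyi-Szab\'o's.
It gives a formula \(\Nat\) in the language of ordered rings such that
\[\el+\gc \vdash \Nat(b) \liff \exists n(b=n).\]
So no consistent extension of \(\el+\gc\) has a decidable real algebra.

Our second and main result (Theorem~\ref{T:Elimination} and Corollary~\ref{C:Complete}) concerns \(\T=\el+\wkl+\markov+\lgc.\)
For every sentence \(\varphi\) in the language of ordered rings, with any nesting of implications and quantifiers,
\[\T\vdash\varphi \qquad\text{or}\qquad \T\vdash\lnot\varphi,\]
and an algorithm tells which.
Moreover, every formula is equivalent in \T\ to a block of existential quantifiers followed by a classical semialgebraic condition.
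To our knowledge, this is the first decidability theorem for the full elementary theory of the real field in a system that proves Brouwer's continuity theorem.

The proof has an analytic half and an algebraic half.
The first uses \lgc\ to show that the content of a statement \(\forall y(B\lthen\exists zA)\) is a single function, which measures how far witnesses can be kept from the forbidden set.
The second shows that finitely many values of this function, taken at points depending on the parameters, carry all the information that matters.
The second half draws on ideas from the model theory of real closed valued fields~\cite{CherlinDickmann83,DriesLewenberg95}, and we prove the facts needed.

\section{The systems \el\ and \rcf}

We follow the conventions of~\cite[\S1]{Dorais14}.
Thus \el\ is the intuitionistic theory of numbers and functions with primitive recursion, full induction, and choice from numbers to numbers for quantifier-free formulas.
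Its classical counterpart is \rca.
The axiom \wkl\ provides a path through every infinite, bounded, decidable tree, and \markov\ is the Markov principle \(\lnot\lnot\exists n(\alpha(n)=0)\lthen\exists n(\alpha(n)=0).\)
We call a formula \emph{almost negative} if it is built from quantifier-free and \(\Sigma^0_1\) formulas by \(\land,\) \(\lthen\) and \(\forall.\)

We write \(\alpha|\xi\) for Kleene's partial continuous application.
A function \(\alpha\) also codes a compact set \([\alpha],\) where \(\zeta\in[\alpha]\) means
\[\forall n\bigl(\zeta(n)\leq\alpha(2n)\land\alpha(2\,\overline{\zeta}n+1)=0\bigr).\]
The two continuous choice schemes have the same premise \(\forall\xi(B(\xi)\lthen\exists\zeta A(\xi,\zeta)),\) and their conclusions are
\begin{gather}
  \tag{\gc}\exists\alpha\forall\xi\bigl(B(\xi)\lthen\alpha|\xi\converges\land A(\xi,\alpha|\xi)\bigr),\\
  \tag{\lgc}\exists\alpha\forall\xi\bigl(B(\xi)\lthen\alpha|\xi\converges\land\exists\zeta(\zeta\in[\alpha|\xi])\land\forall\zeta\in[\alpha|\xi]\,A(\xi,\zeta)\bigr).
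\end{gather}
Parameters are allowed and \(A\) is arbitrary.
The formula \(B\) must lie in a class that includes the almost negative formulas, and we use no other instances.
Put
\[\To=\el+\wkl+\markov,\qquad \T=\To+\lgc.\]
We need the following facts about Lifschitz realizability with functions, due to van Oosten~\cite{VanOosten90} and, for the second part, to Dorais~\cite[\S3]{Dorais14}.

\begin{theorem}\label{T:Oosten}\mbox{}
  \begin{enumerate}[\upshape\bfseries(a)]
  \item \T\ proves a formula if and only if \To\ proves that it has a Lifschitz realizer.
  \item If \(C\) is almost negative and \(\T\vdash\exists\gamma\,C,\) then \(\To\vdash\exists\gamma\,C.\)
  \end{enumerate}
\end{theorem}

\noindent
Since the axioms of \To\ are classically true, \T\ is consistent.
The next lemma is what we mean by arguing classically within \To.

\begin{lemma}\label{L:Transfer}
  If \(C\) is almost negative and \(\rca+\wkl\vdash C,\) then \(\To\vdash C.\)
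\end{lemma}

\begin{proof}
  Apply the G\"odel--Gentzen negative translation.
  By \markov, an almost negative formula is equivalent to its translation.
  Instances of induction translate to instances of induction.
  The choice axioms and \wkl\ have the form \(C_0\lthen\exists\alpha\,C_1\) with \(C_0,C_1\) almost negative, so they imply their translations.
  The remaining axioms are almost negative.
\end{proof}

\subsection{Real algebra in \el}

A \emph{real formula} is a first-order formula in the language \(0,1,+,-,\cdot,<\) with equality.
We read it in \el, with intuitionistic connectives, by letting the variables range over Cauchy reals as in~\cite[\S4.1]{Dorais14}.
Being a Cauchy real and equality of reals are \(\Pi^0_1,\) while \(<\) is \(\Sigma^0_1.\)
The \emph{real algebra} of a theory is the set of real sentences it proves.
The letters \(x,y,z\) may stand for tuples.

The negative translation of a real formula \(\theta\) is denoted \(\theta^c\) and expresses its classical meaning.
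It is almost negative, and \(\lnot\lnot\theta^c\lthen\theta^c\) holds in \To.
Let \rcf\ be the classical theory of real closed fields.
By~\cite{Tarski51}, it is complete and decidable and has quantifier elimination.
Its axioms hold for the reals in \rca~\cite[\S\S II.4, II.6]{Simpson09}.
Hence \(\rcf\vdash\theta\) implies \(\To\vdash\theta^c.\)
Inside \(\theta^c\) we freely use semialgebraic functions as abbreviations.

\subsection{Compact sets of reals in \el}

Let \(I=[-1,1],\) and let \(\rho\colon 2^\N\to I^m\) read a binary sequence as \(m\) interleaved binary expansions.

\begin{lemma}\label{L:Compact}
  The following are provable in \To.
  \begin{enumerate}[\upshape\bfseries(a)]
  \item Every \(z\in I^m\) equals \(\rho(\zeta)\) for some \(\zeta\in2^\N.\)
  \item If \(C(z)\) is a \(\Pi^0_1\) formula that respects equality of reals, then \(\lnot\lnot\exists z\in I^m\,C(z)\) implies \(\exists z\in I^m\,C(z).\)
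  \end{enumerate}
\end{lemma}

\begin{proof}
  A \(\Pi^0_1\) condition on \(\zeta\in2^\N\) defines the paths through a decidable tree.
  If the condition cannot fail for all \(\zeta,\) no level of the tree is empty.
  Emptiness of a level is decidable, so \wkl\ provides a path.
  Since \(\rho\) is classically onto, this applies first to \(\rho(\zeta)=z\) and then to \(C(\rho(\zeta)).\)
\end{proof}

\noindent
The map \(t\mapsto t/(1-|t|)\) is a bijection from \((-1,1)\) to \(\R,\) and \(|t|<1\) is equivalent to its double negation by \markov.
So in a formula \(\forall y(B^c\lthen\exists z\,A^c)\) we may restrict all of \(y\) and \(z\) to \(I,\) at the cost of changing the real formulas \(A\) and \(B.\)

\section{Algebraic consequences of \gc}\label{S:Kleene}

Say that \(\xi\) \emph{names} \(n\) if the first nonzero value of \(\xi\) exists and equals \(n+1.\)
The principle of all-or-co-unique choice on \(\N\) (see~\cite{Brattka21}) can be stated as
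\begin{equation}\tag{\acc}
  \forall\xi\exists n\,(\xi\text{ does not name }n).
\end{equation}
It is refuted by \(\el+\gc.\)
Indeed, a continuous choice of \(n\) for \(\xi=\lambda k.0\) depends on an initial segment of \(\xi,\) and that segment can be continued so as to name \(n.\)

\begin{definition}
  With real parameters \(u,v,\varepsilon,\) define
  \begin{align*}
    G &\;:\equiv\; \exists z\bigl(z\geq0\land\lnot(|v-uz|<u)\bigr),\\
    D(y) &\;:\equiv\; (y+2)\,|v-uy|<\varepsilon(y+1)u,\\
    C(y) &\;:\equiv\; \lnot D(y)\lthen G.
  \end{align*}
  Then \(\Nat(b)\) is the real formula
  \[b\geq0\land\forall u,v,\varepsilon\,\Bigl(C(0)\land\forall y\geq0\,\bigl(C(y)\lthen C(y+1)\bigr)\lthen C(b)\Bigr).\]
\end{definition}

\noindent
Here \(|p|<q\) abbreviates \(-q<p\land p<q,\) and \(p\geq0\) abbreviates \(\lnot(p<0).\)

\begin{theorem}\label{T:Nat}
  \(\el\vdash\forall n\,\Nat(n),\) and \(\el+\lnot\acc\vdash\Nat(b)\liff\exists n(b=n).\)
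\end{theorem}

\begin{proof}
  The first claim follows by induction on \(n.\)
  For the second, assume \(\Nat(b)\) and put \(\varepsilon=\dist(b,\N).\)
  We show that \(\varepsilon>0\) implies \acc.
  It then follows that \(\varepsilon=0,\) so \(b\) equals any \(n\) with \(|b-n|<2/3.\)

  Suppose \(\varepsilon>0\) and fix \(\xi.\)
  Let \(u=2^{-k}/(n+1)\) and \(v=nu\) if the first nonzero value of \(\xi\) is \(\xi(k)=n+1,\) and let \(u=v=0\) if there is none.
  These Cauchy reals can be computed from \(\xi,\) and \(u>0\) holds exactly when \(\xi\) names a number.
  So \(|v-uz|<u\) says that \(\xi\) names some \(n\) with \(|n-z|<1.\)
  It follows that \(G\) holds if and only if there is an \(n\) that \(\xi\) does not name.
  Similarly, for \(y\geq0,\) the formula \(D(y)\) says that \(\xi\) names some \(n\) with \(|n-y|<h(y),\) where \(h(y)=\varepsilon(y+1)/(y+2).\)

  If \(\lnot D(0),\) then \(\xi\) does not name \(0.\)
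  Thus \(C(0)\) holds.
  Next assume \(y\geq0\) and \(C(y).\)
  Since \(h(y)<h(y+1),\) we have
  \[\dist(y,\N)>h(y)\quad\text{or}\quad\dist(y,\N)<h(y+1).\]
  In the first case \(\lnot D(y)\) holds, hence \(G,\) hence \(C(y+1).\)
  In the second case pick \(n\) with \(|n-y|<h(y+1).\)
  Then \(\lnot D(y+1)\) implies that \(\xi\) does not name \(n+1,\) and again \(C(y+1)\) holds.

  Now \(\Nat(b)\) gives \(C(b).\)
  As \(\dist(b,\N)=\varepsilon>h(b),\) we have \(\lnot D(b)\) and therefore \(G.\)
  Since \(\xi\) was arbitrary, \acc\ follows.
\end{proof}

\begin{corollary}\label{C:Undecidable}
  Every extension of \el\ that is consistent with \(\lnot\acc\) has an undecidable real algebra.
  This applies to every consistent extension of \(\el+\gc.\)
\end{corollary}

\begin{proof}
  Let \(S\) be such a theory, and let \(\sigma\) be the real sentence saying that no two elements of \(\Nat\) have distance strictly between \(0\) and \(1.\)
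  By Theorem~\ref{T:Nat}, \(\lnot\acc\) implies \(\sigma,\) so \(S+\sigma\) is consistent.
  Since \(\Nat\) contains \(\N,\) the sentence \(\sigma\) implies that \(\Nat\) defines exactly \(\N.\)
  So in \(S+\sigma\) every arithmetic sentence is effectively equivalent to a real sentence.
  A decision method for the real algebra of \(S\) would therefore decide a consistent extension of Heyting arithmetic, which is impossible.
\end{proof}

\begin{remark}
  This argument collapses in the presence of \wkl, which gives the dichotomy \(v\geq u\lor v\leq u.\)
  Then \(G\) always holds, with \(z=0\) or \(z=2,\) and \(\Nat(b)\) merely says \(b\geq0.\)
\end{remark}

\section{Algebraic consequences of \lgc}\label{S:Lifschitz}

Fix real formulas \(B(x,y)\) and \(A(x,y,z),\) and consider
\begin{equation}\tag*{\(H(x)\)}
  \forall y\in I^l\bigl(B^c(x,y)\lthen\exists z\in I^m\,A^c(x,y,z)\bigr).
\end{equation}
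Our main task is to show that \(H(x)\) is equivalent in \T\ to an existential formula.

By quantifier elimination, \(B\land\lnot A\) is classically a finite disjunction of conditions \(p=0\land q_1>0\land\dots\land q_k>0,\) with integer polynomials \(p,q_1,\dots,q_k.\)
To each disjunct attach the functions \(f=\min(|p|,\half)\) and \(g=\max(0,\min(q_1,\dots,q_k,\half)).\)
We obtain finitely many continuous semialgebraic functions \(f_i,g_i\) of \((x,y,z),\) with values in \([0,\half],\) such that
\begin{equation}\label{E:Bad}
  \rcf\vdash (B\land\lnot A)\liff\bigvee_i(f_i=0\land g_i>0).
\end{equation}

\begin{definition}
  A \emph{gauge} on an ordered field is a nondecreasing map \(\gamma\colon[0,\half]\to[0,\half]\) such that \(\gamma(s)\leq s^2\) for all \(s\) and \(\gamma(s)>0\) for \(s>0.\)
  Its \(n\)-fold composite is \(\gamma^n.\)
  The formula \(W(x,\gamma)\) is
  \[\forall y\in I^l\Bigl(B(x,y)\lthen\exists z\in I^m\bigwedge_i f_i(x,y,z)\geq\gamma\bigl(g_i(x,y,z)\bigr)\Bigr).\]
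\end{definition}

\noindent
Making \(\gamma\) smaller preserves \(W(x,\gamma).\)
Within \el\ we also require gauges to be \(1\)-Lipschitz, and we code them by their values at rationals.
Being a gauge is then an almost negative property, preserved by composition.

\begin{proposition}\label{P:Gauge}
  \T\ proves that \(H(x)\) holds if and only if \(W^c(x,\gamma)\) holds for some gauge \(\gamma.\)
  The implication from right to left is provable in \To.
\end{proposition}

\begin{proof}
  Assume \(W^c(x,\gamma),\) and let \(y\in I^l\) satisfy \(B^c.\)
  The condition \(\bigwedge_i f_i\geq\gamma(g_i)\) is \(\Pi^0_1\) in \(z,\) so Lemma~\ref{L:Compact}(b) provides a \(z\in I^m\) satisfying it.
  No \(i\) can have \(f_i=0\) and \(g_i>0,\) so \(A^c\) holds by~\eqref{E:Bad}.

  Conversely, assume \(H(x).\)
  Let \(\eta,\zeta\) range over \(2^\N,\) and evaluate \(A,B,f_i,g_i\) at \((x,\rho(\eta),\rho(\zeta)).\)
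  By Lemma~\ref{L:Compact}(a), for every \(\eta\) satisfying \(B^c\) there is a \(\zeta\) satisfying \(A^c.\)
  So \lgc\ gives an \(\alpha\) such that, for all these \(\eta,\) the function \(\alpha|\eta\) is defined and \([\alpha|\eta]\) is an inhabited set of binary sequences satisfying \(A^c.\)

  Let \(U(\eta,\zeta)\) be the \(\Sigma^0_1\) formula saying that, for some \(n,\) the two values of \(\alpha|\eta\) consulted by the \(n\)th clause of \(\zeta\in[\alpha|\eta]\) are defined and violate that clause.
  Using \markov, we get
  \begin{equation}\label{E:Open}
    \forall\eta,\zeta\,(B^c\land\lnot A^c\lthen U),\qquad
    \forall\eta\,(B^c\lthen\lnot\forall\zeta\,U).
  \end{equation}
  These formulas are almost negative, so we may argue classically from them.
  Consider the condition
  \begin{equation}\label{E:Cover}
    U(\eta,\zeta)\lor\bigwedge_i\bigl(f_i>2^{-k}\lor g_i<2^{-n}\bigr),
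  \end{equation}
  which is \(\Sigma^0_1\) and persists as \(k\) grows.
  Fix \(n.\)
  By~\eqref{E:Bad} and~\eqref{E:Open}, each pair \((\eta,\zeta)\) satisfies~\eqref{E:Cover} for some \(k.\)
  By \wkl, one \(k\) serves all pairs.
  In \(\rca+\wkl,\) the assertion that all pairs satisfy~\eqref{E:Cover} is equivalent to a \(\Sigma^0_1\) formula \(S(n,k)\) \cite[Lemma~VIII.2.4]{Simpson09}.
  Thus Lemma~\ref{L:Transfer} yields \(\forall n\exists k\,S(n,k),\) and quantifier-free choice yields a \(\beta\) with \(\forall n\,S(n,\beta(n)).\)
  Define
  \[\gamma(s)=\min\Bigl(s^2,\ \sup_n\,\min\bigl(2^{-n-\beta(n)},\ \max(0,s-2^{-n})\bigr)\Bigr).\]
  The \(n\)th term of the supremum is at most \(2^{-n},\) so \(\gamma\) can be computed from \(\beta.\)
  It is a \(1\)-Lipschitz gauge.

  We verify \(W^c(x,\gamma)\) classically.
  Let \(y=\rho(\eta)\) satisfy \(B.\)
  By~\eqref{E:Open}, there is a \(\zeta\) with \(\lnot U(\eta,\zeta).\)
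  For all \(n\) and \(i,\) we then have \(f_i>2^{-\beta(n)}\) or \(g_i<2^{-n}.\)
  In either case \(f_i\) is at least the \(n\)th term of the supremum at \(s=g_i.\)
  Hence \(f_i\geq\gamma(g_i)\) for all \(i.\)
\end{proof}

It remains to eliminate the quantifier over gauges.
This is a question of classical algebra, and we reason classically until the end of the proof of Proposition~\ref{P:Values}.

\begin{definition}
  For \(s,t\in(0,\half]\) in an ordered field, write \(s\sim t\) if \(s^n\leq t\) and \(t^n\leq s\) for some integer \(n\geq1.\)
  The equivalence classes are the \emph{scales} of the field.
\end{definition}

\noindent
Scales are convex, and \(\Q\) has only one.
If \(t<s\) lie in different scales, then \(t<s^n\) for all \(n.\)
The following is a form of the Abhyankar inequality.

\begin{lemma}\label{L:Scales}
  If \(E\subseteq E'\) is an extension of ordered fields of finite transcendence degree \(d,\) then at most \(d\) scales of \(E'\) are disjoint from \(E.\)
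\end{lemma}

\begin{proof}
  Suppose \(s_0>\dots>s_d\) lie in distinct scales disjoint from \(E.\)
  They satisfy a nontrivial polynomial equation over \(E.\)
  The absolute values of its two largest terms agree up to a factor bounded by the number \(N\) of terms.
  Dividing one by the other, we find a positive \(e\in E\) and integers \(n_0,\dots,n_j,\) with \(n_j>0,\) such that
  \[e/N\leq s_0^{n_0}\cdots s_j^{n_j}\leq Ne.\]
  Now \(s_j\) is smaller than all powers of \(\half,s_0,\dots,s_{j-1}.\)
  It follows that \(s_j^{2n_j+1}\leq e^2\leq s_j^{2n_j-1}.\)
  So \(e^2\in E\) lies in the scale of \(s_j,\) a contradiction.
\end{proof}

The next lemma is a version, for several valuations at once, of the model completeness of real closed valued fields~\cite{CherlinDickmann83,DriesLewenberg95}.

\begin{lemma}\label{L:Descent}
  Let \(E\subseteq R\) be real closed fields.
  Suppose the interval \((0,\half]\) of \(R\) is divided into finitely many convex parts, each of which is a union of scales and meets \(E.\)
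  Let \(D\subseteq R^m\) and \(h_1,\dots,h_p\colon D\to(0,\half]\) be semialgebraic over \(E.\)
  Then for every \(z\in D\) there is a \(z'\in D\cap E^m\) such that \(h_i(z')\) and \(h_i(z)\) lie in the same part for every \(i.\)
\end{lemma}

\begin{proof}
  We may replace \(R\) by the real closure of \(E(z).\)
  Descending through intermediate real closed fields one at a time, we may assume that \(R\) has transcendence degree \(1\) over \(E.\)

  Suppose first that every scale of \(R\) meets \(E.\)
  Then \(h_i(z)\sim e_i\) for some \(e_i\in E.\)
  Finitely many inequalities over \(E\) witness these relations.
  By Tarski's transfer principle, some \(z'\in D\cap E^m\) satisfies the same inequalities.

  Otherwise, by Lemma~\ref{L:Scales}, exactly one scale is disjoint from \(E.\)
  Pick \(b\) in that scale.
  Then \(R\) is the real closure of \(E(b),\) so \(z=w(b)\) for a function \(w\) that is semialgebraic over \(E.\)
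  Each \(h_i(w(b))\) lies in the scale of \(b\) or in the scale of some \(e_i\in E.\)
  The inequalities witnessing this, together with \(w(b)\in D,\) form a condition on \(b\) that is semialgebraic over \(E.\)
  As \(b\notin E,\) the condition holds throughout an interval \((u,v)\) containing \(b,\) with \(u,v\in E\) and \(0\leq u<v\leq\half.\)

  Choose \(e\in E\) in the same part as \(b.\)
  Put \(b'=2\max(u,e)\) if \(e<b,\) and \(b'=\half\min(v,e)\) if \(e>b.\)
  Because the scale of \(b\) misses \(E,\) the element \(b'\in E\) lies in \((u,v)\) and between \(e\) and \(b.\)
  So it lies in the same part as \(b,\) and \(z'=w(b')\) is as required.
\end{proof}

Given tuples \(a,b\in[0,\half]^r\) such that \(a_j>0\lthen b_j>0\) for each \(j,\) define
\[\delta_{a,b}(s)=\min\bigl(s^2,\ \max(b_1,s-a_1),\ \dots,\ \max(b_r,s-a_r)\bigr).\]
This is a \(1\)-Lipschitz gauge, semialgebraic in \(a,b,s,\) and \(\delta_{a,b}(s)\leq b_j\) whenever \(s\leq a_j.\)
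The following proposition is the core of the paper.

\begin{proposition}\label{P:Values}
  There are integer polynomials \(P_1,Q_1,\dots,P_r,Q_r\) in \(x\) and an integer \(K\geq1\) such that the following holds for every real closed field, every gauge \(\gamma\) on it, and every \(x.\)
  If \(a_1,\dots,a_r\in[0,\half]\) satisfy
  \begin{equation}\label{E:Ratio}
    2a_j\bigl(|P_j(x)|+|Q_j(x)|\bigr)=|Q_j(x)|
  \end{equation}
  and \(b_j=\gamma^K(a_j),\) then \(W(x,\gamma)\) implies \(W(x,\delta_{a,b}^K).\)
\end{proposition}

\begin{proof}
  Suppose not.
  Add to the language of ordered rings a function symbol \(\gamma,\) constants \(x,y,\) and a constant \(a_j\) for each pair \(j=(P_j,Q_j)\) of integer polynomials in \(x.\)
  For a finite set \(J\) of pairs, let \(\delta_{J,K}\) be the gauge \(\delta_{a,b}\) built from the \(a_j\) and \(b_j=\gamma^K(a_j)\) with \(j\in J.\)
  The composite \(\delta_{J,K}^K\) decreases pointwise as \(J\) and \(K\) increase.
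  So the compactness theorem gives an \(\aleph_1\)-saturated structure \((R,\gamma),\) consisting of a real closed field and a gauge, with these properties.
  All \(a_j\) lie in \([0,\half]\) and satisfy~\eqref{E:Ratio}; we have \(W(x,\gamma),\) \(y\in I^l\) and \(B(x,y);\) and for all \(J\) and \(K,\)
  \begin{equation}\label{E:Failure}
    \lnot\exists z\in I^m\bigwedge_i f_i(x,y,z)\geq\delta_{J,K}^K\bigl(g_i(x,y,z)\bigr).
  \end{equation}
  We will contradict~\eqref{E:Failure} by moving \(y\) to a point where the scales are spread far apart, applying \(W(x,\gamma)\) there, and bringing a witness back.

  For \(s,t\in(0,\half],\) write \(t\ll s\) if \(t<\gamma^n(s)\) for all \(n\geq0.\)
  Since \(\gamma\) is nondecreasing, \(t\ll s\) is equivalent to \(\gamma(t)\ll s.\)
  Since also \(\gamma(s)\leq s^2,\) the relation depends only on the scales of \(s\) and \(t,\) and it implies that they differ.
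  By saturation, each \(s\) has some \(t\ll s,\) and \(t\ll s\) implies \(t\ll w\ll s\) for some \(w.\)
  In both cases the required conditions are finitely satisfied by high iterates \(\gamma^n(s).\)

  \smallskip\noindent\emph{The scales of \(x\) and \(y.\)}
  Let \(F\subseteq E\) be the real closures in \(R\) of \(\Q(x)\) and \(\Q(x,y).\)
  By Lemma~\ref{L:Scales}, \(E\) has finitely many scales, and each scale of \(F\) contains a ratio \(Q_j(x)/P_j(x).\)
  The corresponding \(a_j\) belongs to \(F\) and lies between a third and a half of that ratio, hence in the same scale.
  Choose representatives \(c_0>c_1>\dots>c_q\) of the scales of \(E.\)
  Call \(k\) \emph{old} if the scale of \(c_k\) meets \(F,\) and in that case take \(c_k\) to be one of these \(a_j.\)
  The index \(0\) is old.
  Let \(k^\circ\) be the largest old index not exceeding \(k.\)
  Call \(k<q\) \emph{wide} if \(c_{k+1}\ll c_{k^\circ}.\)

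  \smallskip\noindent\emph{Moving \(y.\)}
  We choose \(c'_0>\dots>c'_q\) in distinct scales of \(R\) so that \(c'_k=c_k\) for old \(k,\) and \(c'_{k+1}\ll c'_k\) for wide \(k.\)
  Let \(o\) be old, and let \(o'\) be the next old index, or \(q+1\) if there is none.
  If no \(k\) with \(o\leq k<o'\) is wide, keep \(c'_k=c_k\) in this range.
  Otherwise, when \(o'\leq q,\) we have \(c_{o'}\ll c_o.\)
  So we can choose
  \[c_o\gg c'_{o+1}\gg\dots\gg c'_{o'-1}\gg c_{o'},\]
  where the last term is omitted if \(o'=q+1.\)

  There is an ordered field embedding \(\iota\colon E\to R\) over \(F\) with \(\iota(c_k)=c'_k\) for all \(k.\)
  To see this, adjoin to \(F\) the \(c_k\) with \(k\) not old, one at a time, taking real closures.
  By Lemma~\ref{L:Scales}, the scales of the field built so far are those of \(F\) and those of the elements already adjoined.
  The next \(c_k\) lies in none of them, so its cut over this field is determined by its position among their representatives.
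  The element \(c'_k\) has the corresponding position, so the embedding extends by \(c_k\mapsto c'_k.\)
  When all \(c_k\) have been adjoined, extend to \(E\) by saturation.

  \smallskip\noindent\emph{Finding a witness.}
  The initial segments \(\{s:s\ll c'_k\},\) for wide \(k,\) divide \((0,\half]\) into finitely many convex parts.
  Each part is a union of scales and contains some \(c'_k\in\iota(E).\)
  Moreover, \(s\) and \(\gamma(s)\) always lie in the same part.

  Embeddings of real closed fields are elementary, so \(\iota(y)\in I^l\) and \(B(x,\iota(y))\) hold.
  By \(W(x,\gamma),\) there is a \(z\in I^m\) such that \(f_i\geq\gamma(g_i)\) at \((x,\iota(y),z)\) for all \(i.\)
  Let \(X\) be the set of \(i\) with \(g_i>0\) at this point.
  For \(i\in X,\) the value \(f_i\) is positive and does not lie in a lower part than \(g_i.\)
  Apply Lemma~\ref{L:Descent} to \(\iota(E)\subseteq R,\) the set
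  \[D=\{z\in I^m: g_i=0\text{ for }i\notin X,\text{ and }f_i,g_i>0\text{ for }i\in X\},\]
  and the functions \(f_i,g_i\) with \(i\in X,\) all taken at the parameters \((x,\iota(y)).\)
  Pulling the result back along \(\iota,\) we obtain \(z^*\in I^m\cap E^m\) such that the following holds at \((x,y,z^*).\)
  For \(i\notin X,\) we have \(g_i=0.\)
  For \(i\in X,\) we have \(g_i\sim c_k\) and \(f_i\sim c_{k'},\) where no index \(n\) with \(k\leq n<k'\) is wide.

  \smallskip\noindent\emph{The contradiction.}
  Let \(J\) consist of the pairs used for the old representatives.
  Choose \(K_0\) so that \(\gamma^{K_0}(c_{n^\circ})\leq c_{n+1}\) for every \(n<q\) that is not wide, and put \(\delta=\delta_{J,K_0}.\)
  For such \(n,\) we have \(c_n\leq c_{n^\circ}\) and hence
  \[\delta(c_n)\leq\gamma^{K_0}(c_{n^\circ})\leq c_{n+1}.\]
  Since \(\delta(s)\leq s^2,\) the iterates of \(\delta\) also take any element of a scale below any other element of that scale.
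  Together these facts show that some iterate of \(\delta\) takes \(g_i\) below \(f_i,\) for each \(i\in X.\)
  Thus \(f_i\geq\delta_{J,K}^K(g_i)\) at \((x,y,z^*)\) for all \(i,\) once \(K\) is large enough.
  This contradicts~\eqref{E:Failure}.
\end{proof}

\noindent
For given polynomials and \(K,\) the conclusion of Proposition~\ref{P:Values} is a first-order sentence about a real closed field with a gauge.
By the completeness theorem it is derivable from \rcf\ and the axioms of a gauge.
So suitable polynomials and \(K\) can be found by searching for a derivation.
The derivation can also be carried out in \rca\ for the reals with any coded gauge, and Lemma~\ref{L:Transfer} then makes its classical reading available in \To.

\begin{theorem}[Reduction to existential formulas]\label{T:Elimination}
  From any real formula \(\varphi(x)\) one can compute a real formula \(\theta(x,z)\) such that
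  \[\T\vdash\varphi(x)\liff\exists z\,\theta^c(x,z).\]
\end{theorem}

\begin{proof}
  We use induction on \(\varphi.\)
  Atomic formulas and \(\bot\) are equivalent to their classical readings by \markov.
  Conjunction and existential quantification are immediate.
  Since every real \(t\) satisfies \(t>0\lor t<1,\) we have
  \[\exists z\,\theta_0^c\lor\exists z'\,\theta_1^c\ \liff\ \exists t,z,z'\bigl((t>0\lthen\theta_0)\land(t<1\lthen\theta_1)\bigr)^c.\]
  The remaining cases are \(\exists y\,B^c\lthen\exists z\,A^c\) and \(\forall y\exists z\,A^c.\)
  After restricting the quantifiers to \(I,\) both are equivalent to formulas of the form \(H(x).\)

  Take the polynomials and \(K\) from Proposition~\ref{P:Values}, and let \(\theta(x,a,b)\) be the real formula
  \[a,b\in[0,\half]^r\ \land\ \bigwedge_j(a_j>0\lthen b_j>0)\ \land\ W(x,\delta_{a,b}^K).\]
  We claim that \(\T\vdash H(x)\liff\exists a,b\,\theta^c(x,a,b).\)

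  If \(\theta^c(x,a,b)\) holds, then \(\delta_{a,b}^K\) can be computed from \(a,b,\) and it is a gauge by Lemma~\ref{L:Transfer}.
  Proposition~\ref{P:Gauge} gives \(H(x).\)

  Conversely, assume \(H(x).\)
  Proposition~\ref{P:Gauge} gives a gauge \(\gamma\) with \(W^c(x,\gamma).\)
  Each equation~\eqref{E:Ratio} is a \(\Pi^0_1\) condition that classically has a solution in \([0,\half].\)
  So Lemma~\ref{L:Compact}(b) provides solutions \(a_1,\dots,a_r.\)
  Put \(b_j=\gamma^K(a_j).\)
  Then \(\theta^c(x,a,b)\) holds by Proposition~\ref{P:Values}.
\end{proof}

\begin{corollary}\label{C:Complete}
  For every real sentence \(\varphi,\) exactly one of \(\varphi\) and \(\lnot\varphi\) is provable in \T, and it is decidable which.
  The provable real sentences are exactly those that have a Lifschitz realizer.
\end{corollary}

\begin{proof}
  By Theorem~\ref{T:Elimination}, we may take \(\varphi\) to be \(\exists z\,\theta^c(z).\)
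  Use Tarski's method to decide whether \(\rcf\vdash\exists z\,\theta.\)
  If not, then \(\rcf\vdash\forall z\lnot\theta,\) and so \(\T\vdash\lnot\varphi.\)

  If so, \(\theta\) has a solution in real algebraic numbers.
  Each coordinate of it is the unique root of an integer polynomial in a closed rational interval, and \rcf\ proves that any tuple of roots of these polynomials in these intervals satisfies \(\theta.\)
  By Lemma~\ref{L:Compact}(b), after rescaling the intervals, \T\ proves that such roots exist.
  Hence \(\T\vdash\varphi.\)

  By Theorem~\ref{T:Oosten}, \T\ is consistent and all its theorems are realizable.
  A sentence and its negation cannot both be realizable, which gives the last claim.
\end{proof}

\begin{remark}
  Every consistent extension of \T\ has the same real algebra as \T.
  This includes the theory \(\el+\wkl+\lgc+\mathsf{CN}_L\) of~\cite{Dorais14}, which contains \markov.
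  Our algorithm searches for the data in Proposition~\ref{P:Values}, and we give no bound on its running time.
\end{remark}

\section{Applications}

The uniformization theorems of~\cite{Dorais14} concern statements with one alternation of quantifiers.
We first describe what our results say about those, and then return to arbitrary formulas.

\subsection{Existence statements and sequential forms}

Suppose there are no parameters \(x,\) so that \(H\) is a sentence.
Write \(B\) also for the set of \(y\in I^l\) that satisfy it.
In this case provability amounts to an inequality of \L ojasiewicz type.

\begin{proposition}\label{P:Criterion}
  The following are equivalent.
  \begin{enumerate}[\upshape\bfseries(a)]
  \item \(\T\vdash H.\)
  \item \(\To\vdash H.\)
  \item For some \(N\geq2,\) it is true in \(\R\) that \(\forall y\in B\,\exists z\in I^m\bigwedge_i f_i\geq g_i^N.\)
  \item There is a relatively closed set \(Y\subseteq B\times I^m\) that projects onto \(B\) and all of whose points satisfy \(A.\)
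  \end{enumerate}
  It is decidable whether these conditions hold.
  If they do, then \(\rca+\wkl\) proves the sequential form of \(H.\)
  If they do not, then \(\T\vdash\lnot H.\)
\end{proposition}

\begin{proof}
  Condition (c) says that \(W\) holds for the gauge \(s\mapsto s^N.\)
  This is then provable in \rcf, so (b) follows from Proposition~\ref{P:Gauge}.
  Clearly (b) implies (a).
  If (a) holds, Proposition~\ref{P:Gauge} and Theorem~\ref{T:Oosten}(b) give a continuous gauge \(\gamma\) on \(\R\) satisfying \(W.\)
  The inequalities \(f_i\geq\gamma(g_i)\) then define a set \(Y\) as in (d).

  Assume (d), and let \(\overline{Y}\) be the closure of \(Y\) in \(I^{l+m}.\)
  No point of \(\overline{Y}\) satisfies \(B\land\lnot A.\)
  By~\eqref{E:Bad} and compactness,
  \[\gamma(s)=\min\Bigl(s^2,\ \inf_i\,\inf_{w\in\overline{Y}}\,\max\bigl(f_i(w),s-g_i(w)\bigr)\Bigr)\]
  is a gauge, and \(f_i\geq\gamma(g_i)\) holds on \(Y.\)
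  By Proposition~\ref{P:Values}, some \(\delta_{a,b}^K\) satisfies \(W.\)
  Choose \(n\geq2\) such that \(2^{-n}\) is below every nonzero \(b_j.\)
  Then \(\delta_{a,b}(s)\geq s^n\) on \([0,\half],\) so (c) holds with \(N=n^K.\)

  Decidability and the final claim follow from Corollary~\ref{C:Complete}.
  For the sequential form, recall that by~\cite[\S3]{Dorais14}, if \T\ proves \(\forall\xi(B(\xi)\lthen\exists\zeta A(\xi,\zeta))\) with \(A,B\) almost negative, then \(\rca+\wkl\) proves \(\forall\xi(\forall nB(\xi_n)\lthen\exists\zeta\forall nA(\xi_n,\zeta_n)).\)
\end{proof}

\noindent
So in real algebra the method of~\cite{Dorais14} applies whenever any closed family of witnesses exists, however noneffective that family may be.
For example, the orthogonal matrices that diagonalize a symmetric matrix form such a family, so the spectral theorem is provable in each dimension.
The Jordan form of \(\left(\begin{smallmatrix}0&t\\0&0\end{smallmatrix}\right)\) jumps at \(t=0,\) so (d) fails and \T\ refutes the existence of Jordan forms.

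\subsection{Definable sets of reals}

In contrast with Theorem~\ref{T:Nat}, intuitionistic connectives create no new sets of reals in \T, up to double negation.

\begin{proposition}
  For every real formula \(\varphi(x)\) one can compute a quantifier-free real formula \(\psi(x)\) such that \(\T\vdash\lnot\lnot\varphi(x)\liff\psi^c(x).\)
  In particular, no real formula defines \(\N\) in \T.
\end{proposition}

\begin{proof}
  With \(\theta\) as in Theorem~\ref{T:Elimination}, the formula \(\lnot\lnot\varphi\) is equivalent to \((\exists z\,\theta)^c.\)
  Let \(\psi\) be a quantifier-free equivalent of \(\exists z\,\theta\) in \rcf.
  If \(\varphi\) defined \(\N,\) then by the consistency of \T\ and the completeness of \rcf, the formula \(\psi\) would be true at every \(n\in\N\) and false at every \(n+\half.\)
  This is impossible, since \(\psi\) defines a finite union of points and intervals.
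\end{proof}

\end{document}
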